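# Additive degenerations of toric varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zahariuc proved that the Losev–Manin space degenerates to an equivariant compactification of a vector group, compatibly with the degeneration of $\mathbb G_m$ to $\mathbb G_a$. He asked which toric varieties degenerate in this way. We prove that every complete toric variety does after a toric modification, and we classify the degenerations by a finite generation criterion. Smooth projective toric varieties of dimension at most 2, or of Picard number at most 2, need no modification. In characteristic 0 both bounds are sharp, and in every characteristic some smooth toric Fano variety has no degeneration. We also show that Zahariuc's family is one of doubly exponentially many degenerations of the Losev–Manin space.

## 1. Introduction

Throughout, $k$ is an algebraically closed field and toric varieties are normal. Let $T$ be the split torus with character lattice $M=\mathbb Z^d$ and characters $z^m$. Put

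$$\mathcal G=\operatorname{Spec}\mathbb Z\Big[t,x_1,\dots,x_d,\prod_i(1+tx_i)^{-1}\Big],\qquad z_i=1+tx_i .$$

This is the $d$-th power of the group scheme $G$ with law $x+x'+txx'$ used in [Z]. It equals $T$ where $t\neq0$ and $\mathbb G_a^d$ where $t=0$. Its coordinate ring is generated over $\mathbb Z[t]$ by the functions $\xi_m=(z^m-1)/t$, so it does not depend on the basis of $M$. Modulo $t$ we have $\xi_m=\langle m,x\rangle$.

**Definition.** Let $A=\mathbb Z$ or $k$. An *additive degeneration* over $A$ of a projective toric variety $X$ consists of:

- a flat projective morphism $\mathcal X\to\operatorname{Spec}A[t]$ with geometrically integral fibres;
- an action of $\mathcal G$ on $\mathcal X$;
- an equivariant open immersion $\mathcal G\subset\mathcal X$ which, over $A[t^{\pm1}]$, extends to an isomorphism $X\times\mathbb G_m\cong\mathcal X|_{t\neq0}$.

Isomorphisms of degenerations are required to extend the identity of $\mathcal G$. Lemma 2.1 shows that over $k$ it is enough to impose conditions on the fibres.

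### Previous results

Zahariuc [Z, Theorem 1.4] constructed an additive degeneration over $\mathbb Z$ of the Losev–Manin space $\overline L_n$. It is a local complete intersection (lci) morphism, and its special fibre is his moduli space $\overline P_n$. He asked which projective toric varieties have such a degeneration, and for a classification [Z, Question 8.4]. Ilin, Kamnitzer, Li, Przytycki and Rybnikov [IKLPR] found a second degeneration of $\overline L_n$, to the flower space.

Graded Ehrhart theory is also relevant. For a polytope $P\subset M_{\mathbb R}$, let $V(P)$ be the $k$-span of the $z^m$ with $m\in P\cap M$. Let $F^jV(P)$ be the subspace vanishing to order at least $j$ at $1\in T$, so that $F^jV(P)=V(P)$ for $j\le0$. Set

$$R(P)=\bigoplus_{j\in\mathbb Z}t^{-j}F^jV(P),\qquad R_P=\bigoplus_{n\ge0}R(nP),\qquad H_P=R_P/tR_P .$$

Over $\mathbb C$, Cavey [C] identified $H_P$ with the harmonic algebra of Reiner and Rhoades [RR], and $R_P$ with a section ring on the blow-up $\mathrm{Bl}_1X_P$. In characteristic 0, $H_P$ is finitely generated for antiblocking polytopes [RR], unimodular zonotopes [CP] and type $A$ alcoved polytopes [Al]. It is not finitely generated for certain triangles [C], by work of González and Karu [GK].

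Through Theorem B below, these results give degenerations of some special toric varieties, and they rule out some singular surfaces of Picard number 1. To rule out a smooth variety, one must treat all of its polarizations.

### New results

The first theorem extends the conclusion of Zahariuc's theorem to a cofinal family of toric varieties.

**Theorem A.** For every complete toric variety $X$ there is a toric birational morphism $X'\to X$, with $X'$ smooth and projective, such that $X'$ has an lci additive degeneration over $\mathbb Z$.

An *ample polytope* of $X$ is a lattice polytope whose normal fan is the fan of $X$.

**Theorem B (classification).** Let $X$ be a projective toric variety over $k$.

1. If $P$ is an ample polytope and $H_P$ is finitely generated, then $\operatorname{Proj}R_P$ is an additive degeneration of $X$ with special fibre $\operatorname{Proj}H_P$.
2. Let $\mathcal X$ be any additive degeneration of $X$. Let $\mathcal L$ be an ample line bundle on $\mathcal X$ whose restriction to $X$ has polytope $P$. Then $H_P$ is finitely generated and $\mathcal X\cong\operatorname{Proj}R_P$.

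Thus the ample cones of non-isomorphic degenerations are disjoint in $\operatorname{Pic}(X)_{\mathbb Q}$. Their union consists of the rays through the ample polytopes with finitely generated $H_P$.

The next theorem shows that the modification in Theorem A is necessary, even for smooth $X$.

**Theorem C.**

1. Every smooth projective toric variety over $k$ of dimension at most 2, or of Picard number at most 2, has an additive degeneration with smooth special fibre.
2. Let $\operatorname{char}k=0$. For every $d\ge3$, some smooth projective toric $d$-fold has no additive degeneration. For $d\ge4$ it can be chosen of Picard number 3, and for large $d$ it can also be chosen Fano.
3. In every characteristic, some smooth toric Fano variety has no additive degeneration.

Mixed volumes are normalized by $\mathrm{MV}(P,\dots,P)=d!\operatorname{vol}(P)$.

**Theorem D.** Let $\Delta_1,\dots,\Delta_r$ be lattice simplices whose sum $P$ has dimension $d$. Suppose that $\mathrm{MV}(\Delta_{i_1},\dots,\Delta_{i_d})\le1$ for all choices of indices, with repetitions allowed.

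1. $X_P$ has an additive degeneration over $\mathbb Z$ whose geometric fibres are normal and Cohen–Macaulay.
2. Zahariuc's family is an instance of this construction.
3. For $n\ge5$ the construction gives at least $2^{\binom n{\lceil n/2\rceil}}$ degenerations of $\overline L_n$ whose special fibres over $k$ are pairwise non-isomorphic as $\mathbb G_a^{n-1}$-varieties.

**Scope.** We read Zahariuc's question in the setting of his theorem: the family is projective and the group scheme is $G^d$. We do not treat other degenerations of the group $T$. Theorem B is a criterion and not an algorithm. Already for triangles, deciding it amounts to the Mori dream problem studied in [GK].

## 2. Classification

**Lemma 2.1.** Let $\mathcal Y$ be a flat projective scheme over $O=k[t]_{(t)}$ with a $\mathcal G$-action. Suppose that its geometric generic fibre is equivariantly isomorphic to $X$. Suppose also that its special fibre is integral and has a $k$-point $p$ with trivial stabilizer group scheme. Then $\mathcal Y$ is the base change to $O$ of an additive degeneration of $X$.

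*Proof.* The open orbit in the generic fibre is a $T$-torsor over $k(t)$. It has a rational point by Hilbert's Theorem 90, and this point identifies the generic fibre with $X_{k(t)}$.

The orbit of $p$ is open in the special fibre. So $\mathcal Y$ is smooth over $O$ at $p$, and $p$ lifts to some $\sigma\in\mathcal Y(k[[t]])$. The orbit map of $\sigma$ is quasi-finite on the special fibre, hence generically quasi-finite. Therefore the generic point of $\sigma$ lies in $T(k((t)))$.

We have $\mathcal G(k[[t]])=(1+tk[[t]])^d$, and so $T(k((t)))=\mathcal G(k[[t]])\cdot T(k(t))$. After translating $\sigma$ we may thus assume $\sigma\in\mathcal Y(k(t))=\mathcal Y(O)$. The orbit map $\mathcal G_O\to\mathcal Y$ is an open immersion on both fibres, so it is an open immersion by the fibrewise criterion. Finally, spread out $\mathcal Y$ and an ample line bundle to a neighbourhood of $t=0$, and glue to $X\times\mathbb G_m$. ∎

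If $\mathfrak m\subset k[M]$ is the ideal of $1$, then $k[\mathcal G]$ is the extended Rees algebra $\bigoplus_jt^{-j}\mathfrak m^j$. Hence

$$R(P)=V(P)[t^{\pm1}]\cap k[\mathcal G].\tag{1}$$

In particular $k[\mathcal G]/R(P)$ has no $t$-torsion, and $R(P)/tR(P)$ embeds in $k[x_1,\dots,x_d]$. So $H_P$ is a domain.

*Proof of Theorem B(1).* For fixed $n$ we have $F^jV(nP)=0$ for large $j$. By descending induction on $j$, bihomogeneous lifts of generators of $H_P$ generate $R_P$ over $k[t]$. Thus $\mathcal X=\operatorname{Proj}R_P$, taken with respect to $n$, is projective over $k[t]$. It is flat because $R_P$ is torsion-free. Its special fibre $\operatorname{Proj}H_P$ is integral, and inverting $t$ gives $X\times\mathbb G_m$.

Comultiplication induces a map

$$R(nP)\to k[\mathcal G]\otimes_{k[t]}\big(k[\mathcal G]/R(nP)\big).$$

It vanishes after inverting $t$, because $V(nP)$ is $T$-stable. Its target has no $t$-torsion, because $k[\mathcal G]$ is flat over $k[t]$. So the map is zero, and $\mathcal G$ acts on $R_P$ and on $\mathcal X$.

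Let $m$ be an interior lattice point of some $nP$. The affine chart of $\mathcal X$ defined by $z^m\in R(nP)$ has coordinate ring $\bigcup_rR(r(nP-m))=k[\mathcal G]$. This gives the open immersion. ∎

*Proof of Theorem B(2).* The scheme $\mathcal X$ is integral, since $t$ is a nonzerodivisor and $X\times\mathbb G_m$ is integral. The ring $k[\mathcal G]$ is factorial, so $\mathcal L|_{\mathcal G}$ has a generator $s$. The divisor of $s$ on $X\times\mathbb G_m$ is $D\times\mathbb G_m$ for an invariant ample Cartier divisor $D$. After a translation, $P$ is the polytope of $D$, and

$$H^0(X\times\mathbb G_m,\mathcal L^n)=V(nP)[t^{\pm1}]\,s^n .$$

By (1), $H^0(\mathcal X,\mathcal L^n)\subset R(nP)s^n$.

Conversely, let $f\in R(nP)$, and let $a\ge0$ be least such that $t^afs^n$ extends to $\mathcal X$. Suppose $a>0$. Then the extension vanishes on $\mathcal G_0$, hence on the integral scheme $\mathcal X_0$. It is therefore divisible by $t$, which contradicts the choice of $a$. So $a=0$.

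Thus $R_P$ is the section ring of the ample bundle $\mathcal L$. It is finitely generated, and its Proj is $\mathcal X$. ∎

## 3. Proof of Theorem A

We make the fan symmetric under sign changes of the coordinates. The divisors $0$ and $\infty$ of each $\mathbb P^1$, which collide at $t=0$, can then be treated as a single divisor.

**The fan.** Let $\Sigma$ be the fan of $X$, and let $\Gamma=\{\pm1\}^d$ act by sign changes. Consider the arrangement formed by the coordinate hyperplanes and all $\Gamma$-translates of the spans of the $(d-1)$-dimensional cones of $\Sigma$. Its fan is $\Gamma$-invariant and refines $\Sigma$. It is projective, being the normal fan of a zonotope.

Restrict this fan to $\mathbb R^d_{\ge0}$ and resolve it by star subdivisions. We obtain a smooth subdivision $\Sigma_+$ of the orthant whose toric scheme $U$ is projective over $\mathbb A^d_{\mathbb Z}$. The $\Gamma$-translates of $\Sigma_+$ agree on common faces of the orthants. They therefore form a smooth complete fan $\Sigma'$ refining $\Sigma$. Let $X'$ be its toric variety.

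The sections of a relatively very ample invariant divisor on $U$, multiplied by a suitable monomial, form a monomial ideal $I\subset\mathbb Z[u_1,\dots,u_d]$ with $U=\mathrm{Bl}_I\mathbb A^d$. Let $D_i=\{u_i=0\}\subset(\mathbb P^1)^d$, and let $W$ be the blow-up of $(\mathbb P^1_{\mathbb Z})^d$ along

$$\sum_{u^a\in I}\mathcal O\Big(-\sum_ia_iD_i\Big).$$

On the chart with coordinates $u_i^{-1}$ for $i\in J$ and $u_i$ for $i\notin J$, the scheme $W$ is $\mathbb A^J\times U_J$. Here $U_J$ is the blow-up of the ideal obtained from $I$ by setting $u_i=1$ for $i\in J$. Since $\mathbb G_m^J\times U_J$ is open in $U$, the scheme $W$ is a smooth projective toric scheme over $\mathbb Z$.

**The family.** The group $G$ acts on $\mathbb P^1_{\mathbb Z[t]}$ by

$$x\cdot[Y_0:Y_1]=[Y_0:(1+tx)Y_1+xY_0].$$

This action fixes the form $Y_0$ and multiplies $Y_0+tY_1$ by $1+tx$. So the divisor $B=\{Y_0(Y_0+tY_1)=0\}$ is stable, and its complement is $G$. Define

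$$q:\mathbb P^1_{\mathbb Z[t]}\to\mathbb P^1_{\mathbb Z[t]},\qquad u=\frac{Y_0(Y_0+tY_1)}{Y_1^2}.$$

The numerator and denominator have no common zero in any fibre. Hence $q$ is finite and flat of degree 2. It is lci, being a morphism between smooth $\mathbb Z[t]$-schemes, and $q^*(0)=B$.

Let $\mathcal X$ be the base change of $W_{\mathbb Z[t]}\to(\mathbb P^1)^d_{\mathbb Z[t]}$ along $q^d$. Then $\mathcal X\to W_{\mathbb Z[t]}$ is finite, flat and lci. So $\mathcal X$ is projective, flat and lci over $\mathbb Z[t]$.

Blowing up commutes with flat base change. Therefore $\mathcal X$ is the blow-up of $(\mathbb P^1)^d_{\mathbb Z[t]}$ along

$$\mathcal I=\sum_{u^a\in I}\mathcal O\Big(-\sum_ia_iB_i\Big),$$

where $B_i$ is the pullback of $B$ from the $i$-th factor. This ideal is $\mathcal G$-stable and is trivial on $\mathcal G$. Since $\mathcal G$ is flat, the action lifts to $\mathcal X$, and $\mathcal G$ is open in $\mathcal X$.

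Each geometric fibre $\mathcal X_s$ is flat over the integral variety $W_s$. The open subset $\mathcal G_s$ is the preimage of the dense open subset of $W_s$ where all $u_i\ne0$. It is therefore schematically dense, and $\mathcal X_s$ is integral.

Over $\mathbb Z[t^{\pm1}]$, use the coordinate $z=(Y_0+tY_1)/Y_0$. Then $B=\{z=0\}+\{z=\infty\}$. For $g\in\Gamma$, on the chart with coordinates $z_i^{g_i}$, the ideal $\mathcal I$ is $I$ written in these coordinates. Its blow-up has fan $g\Sigma_+$. Thus $\mathcal X|_{t\neq0}=X'\times\mathbb G_m$. In particular $X'$ is projective. ∎

The proof applies with no modification to any smooth projective fan that refines the orthants and is $\Gamma$-invariant. The fan of Weyl chambers of type $B_d$ is an example.

## 4. Slices, and the proof of Theorem C(1)

Write $M=M'\oplus\mathbb Z^r$ and $\mathcal G=\mathcal G'\times G^r$, with coordinates $y_1,\dots,y_r$ on $G^r$. Call $P\subset M'_{\mathbb R}\times\mathbb R^r_{\ge0}$ *down-closed* if $(m,p)\in P$ and $0\le p'\le p$ imply $(m,p')\in P$. The *slices* of $P$ are the sets $P_p=\{m:(m,p)\in P\}$.

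**Lemma 4.1.** If $P$ is down-closed, then $R(P)=\bigoplus_{p\in\mathbb N^r}R(P_p)\,y^p$.

*Proof.* Let $w_i=1+ty_i$ be the last $r$ torus coordinates. Since $P$ is down-closed, $\bigoplus_pV(P_p)(w-1)^p\subset V(P)$. Equality follows by counting dimensions. Hence $V(P)[t^{\pm1}]=\bigoplus_pV(P_p)[t^{\pm1}]\,y^p$.

Suppose that an element $\sum f_py^p$ of this space is regular on $\mathcal G$. Let $a\ge0$ be least such that all $t^af_p$ are regular on $\mathcal G'$. If $a>0$, then $\sum t^af_py^p$ is nonzero modulo $t$, although it is divisible by $t$. So $a=0$, and (1) gives the result. ∎

For $M'=0$ this is the antiblocking case of [RR]. It gives $R(nP)=\bigoplus_{p\in nP\cap M}k[t]\,y^p$, and hence $\operatorname{Proj}R_P\cong X_P\times\mathbb A^1$ as a scheme over $\mathbb A^1$.

*Proof of Theorem C(1).* By Kleinschmidt [K], a smooth projective toric variety of Picard number at most 2 is a projective space or a split projective bundle over one. In suitable coordinates it has as an ample polytope either the standard simplex or

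$$\Big\{(p,p')\ge0:\ \sum p_i\le1,\ \ \sum p'_j+\sum a_ip_i\le b\Big\},\qquad 0\le a_i<b.$$

These are down-closed in all coordinates, so the preceding observation gives a smooth degeneration.

Every smooth projective toric surface is obtained from $\mathbb P^2$ or a Hirzebruch surface by successively blowing up fixed points [F, §2.5]. Let $\mathcal X$ be a smooth degeneration of a surface $X$, and let $x\in X$ be a fixed point. By properness, $\{x\}\times\mathbb G_m$ extends to a section of $\mathcal X\to\mathbb A^1$. By density this section is fixed by $\mathcal G$, and so it is disjoint from the open subset $\mathcal G$. Blowing it up gives a smooth projective family with connected fibres, to which the action lifts. This is a smooth additive degeneration of $\mathrm{Bl}_xX$. Induction finishes the proof. ∎

## 5. Smooth varieties with no degeneration

We construct smooth fans such that every ample polytope has a slice obstructing finite generation.

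### 5.1. Toric bundles

Fix a smooth projective toric surface $S$, vectors $v_1,\dots,v_r\in\mathbb Z^2$, and integers $N_1,\dots,N_r\ge1$. In $\mathbb Z^2\oplus\bigoplus_i\mathbb Z^{N_i}$, take the following rays:

- the rays of $S$;
- the standard basis vectors $e_{i1},\dots,e_{iN_i}$ of each $\mathbb Z^{N_i}$;
- the vectors $e_{i0}=v_i-\sum_{l\ge1}e_{il}$.

A maximal cone is spanned by a maximal cone of $S$ together with, for each $i$, all but one of $e_{i0},\dots,e_{iN_i}$. The resulting variety $X(S;v;N)$ is a smooth $S$-bundle over $\prod\mathbb P^{N_i}$. It has dimension $2+\sum N_i$ and Picard number $\rho(S)+r$.

Write $|p_i|=\sum_lp_{il}$. Up to translation, the ample polytopes of $X(S;v;N)$ are exactly

$$P=\{(m,p):\ m\in Q,\ \ p_{il}\ge0,\ \ |p_i|\le\ell_i(m)\},\tag{2}$$

where $Q$ is an ample polygon of $S$ and each $\ell_i(m)=\langle v_i,m\rangle+c_i$, with $c_i\in\mathbb Z$, is positive on $Q$.

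To see this, normalize an invariant divisor so that its coefficients on the $e_{il}$ with $l\ge1$ vanish. Its prospective vertices are the points $(m_\sigma,p)$, where $\sigma$ is a maximal cone of $S$ and each $p_i$ is either zero or $\ell_i(m_\sigma)$ times a basis vector. The remaining inequalities are strict at all these points exactly when $Q$ is ample and all $\ell_i(m_\sigma)>0$.

In particular $X(S;v;N)$ is projective. The anticanonical class has $c_i=N_i+1$, with $Q$ the anticanonical polygon of $S$. So $X(\mathbb P^2;v;N)$ is Fano when all the $N_i$ are large.

The polytope (2) is down-closed in $p$. By Lemma 4.1,

$$R_P=\bigoplus_{n,p,j}F^jV\big((nP)_p\big)\,t^{-j}y^p\tag{3}$$

is a domain graded by $(n,p,j)$. In a finitely generated graded algebra, the subalgebra of degrees in a given subgroup is finitely generated. We apply this to the subgroup generated by $n_0(1,p,\mu)$.

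**Observation 5.1.** Suppose $R_P$ is finitely generated. Let $Q'=P_p$ with $p\ge0$ rational, and let $\mu\in\mathbb Q$. Then, for every $n_0\geq 1$ clearing the denominators of $p$ and $\mu$, the ring

$$A(Q',\mu)=\bigoplus_{n\in n_0\mathbb N}F^{n\mu}V(nQ')$$

is finitely generated.

Below, $n_0$ is always taken sufficiently divisible.

### 5.2. Two lemmas on polygons

Let $\Delta$ be the triangle with vertices $(0,0)$, $(7,0)$ and $(52,390)$. Equivalently,

$$\Delta=\{m:\ m_2\ge0,\ \ 15m_1-2m_2\ge0,\ \ -26m_1+3m_2\ge-182\}.$$

Its toric surface is $\mathbb P(7,15,26)$. The next lemma and its method are due to González and Karu [GK]. We include the proof in our coordinates.

**Lemma 5.2.** If $\operatorname{char}k=0$, then for every $e\ge1$ the ring $\bigoplus_{n\in e\mathbb N}F^{52n}V(n\Delta)$ is not finitely generated.

*Proof.* On $\mathrm{Bl}_1X_\Delta$, let $H$ be the class given by $\Delta$, let $E$ be the exceptional curve, and put $D=H-52E$. The ring in question is the section ring of $eD$. We have $D^2=2730-2704=26$ and $D\cdot E=52$.

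The polynomial $z_1^{14}(z_2-1)^{105}$ lies in $V(2\Delta)$, and its Newton segment meets all three sides. So $2H\sim105C+105E$, where $C$ is the strict transform of the closure of $\{z_2=1\}$. Hence $2D\sim105C+E$, and it follows that $D\cdot C=0$. Thus $D$ is nef and big.

A nef and big divisor on a normal projective variety has a finitely generated section ring only if it is semiample [L, Theorem 2.3.15]. It therefore suffices to show that every $f=\sum f_mz^m\in F^{52n}V(n\Delta)$ with $n\ge1$ has $f_0=0$. The fixed point corresponding to the vertex $0$ is then a base point of every $|nD|$.

The only lattice points of $n\Delta$ with $m_1\ge52n-1$ are $(52n,390n)$ and $(52n-1,390n-8)$. So the polynomial

$$g(m)=(m_2-8m_1+26n)\prod_{i=1}^{52n-2}(m_1-i)$$

vanishes at every lattice point of $n\Delta$ except $0$, where it is nonzero. Its degree is $52n-1$. Applying $g(z_1\partial_1,z_2\partial_2)$ to $f$ and evaluating at $1$ gives $0=\sum f_mg(m)=f_0\,g(0)$. ∎

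For a rational polygon $Q'$ and $a\ge0$, put

$$Q'[a]=\{m\in Q':\ m+(0,a)\in Q'\}.$$

On the interval of those $a$ for which this set is nonempty, let $\operatorname{wd}(a)$ be the length of its projection to the first axis. The function $\operatorname{wd}$ is concave, because $\{(m,a):m\in Q'[a]\}$ is convex. Such polygons also appear in [AHKSW].

**Lemma 5.3.** Suppose that $a+\operatorname{wd}(a)$ is strictly increasing. Let $a_0$ be a rational point of its domain, and put $\mu_0=\operatorname{wd}(a_0)$. Then $A(Q',a_0+\mu_0)\cong A(Q'[a_0],\mu_0)$.

*Proof.* We show that

$$F^{n(a_0+\mu_0)}V(nQ')=(z_2-1)^{na_0}\,F^{n\mu_0}V\big(n\,Q'[a_0]\big).$$

The inclusion $\supset$ is clear. Let $n>0$, and write a nonzero element of the left side as $f=(z_2-1)^bh$ with $h(z_1,1)\neq0$. Newton polygons add under multiplication, so the Newton polygon of $h$ lies in $n\,Q'[b/n]$. The order of $h$ at $1$ is at most that of $h(z_1,1)$, which is at most $n\operatorname{wd}(b/n)$. Therefore

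$$a_0+\mu_0\le b/n+\operatorname{wd}(b/n),$$

and so $b\ge na_0$. The quotient $f/(z_2-1)^{na_0}$ has Newton polygon in $n\,Q'[a_0]$ and order at least $n\mu_0$. ∎

### 5.3. Proof of Theorem C(2)

By Theorem B and its proof, it suffices in each case to show that $R_P$ is not finitely generated for any $P$ of the form (2).

**Picard number 3.** Take $S=\mathbb P^2$ with its standard fan, $v_1=(15,-2)$ and $v_2=(-26,3)$. Let $q$ be a rational point in the relative interior of the bottom edge of $Q$. For small rational $\varepsilon>0$ we have $q+\varepsilon\Delta\subset Q$. This triangle is the slice $P_p$ with

$$|p_1|=\ell_1(q)>0,\qquad|p_2|=\ell_2\big(q+(7\varepsilon,0)\big)>0 .$$

By Lemma 5.2, $A(q+\varepsilon\Delta,52\varepsilon)$ is not finitely generated. By Observation 5.1, neither is $R_P$. The dimension $2+N_1+N_2$ takes every value at least 4, and the variety is Fano for large $N_1$ and $N_2$.

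**Dimension 3.** Let $S$ have the rays

$$(0,1),\ (1,0),\ (8,-1),\ (15,-2),\ (7,-1),\ (-1,0).$$

Cyclically consecutive rays have determinant $-1$, so $S$ is smooth. Take $r=1$, $v=(-26,3)$ and $N_1=1$. After a translation,

$$Q=\{m:\ \alpha\le m_1\le\alpha',\ \ 0\le m_2\le\beta(m_1)\},$$

where $\beta$ is positive, concave and piecewise linear, with slopes $8$, $15/2$ and $7$.

Choose rational numbers $b$ and $\varepsilon>0$ such that $\beta$ has slope $15/2$ on $[b,b+52\varepsilon]$. Put $q=(b,0)$, $a_0=\beta(b)$, and

$$Q'=\{m\in Q:\ \langle v,m-q\rangle\ge-182\varepsilon\}.$$

This is the slice of $P$ at $p=\ell_1(b+7\varepsilon,0)>0$.

Concavity gives $\beta(m_1)\le a_0+\frac{15}2(m_1-b)$, with equality on $[b,b+52\varepsilon]$. Consequently, for $\delta\ge0$,

$$Q'[a_0+\delta]=\Big\{m:\ m_2\ge0,\ \ \langle v,m-q\rangle\ge-182\varepsilon,\ \ m_2+\delta\le\tfrac{15}2(m_1-b)\Big\}.$$

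Indeed, the inequality for $\beta$ gives $\subset$. The right side lies in $q+\varepsilon\Delta$, hence over $[b,b+52\varepsilon]$, and this gives $\supset$.

In particular $Q'[a_0]=q+\varepsilon\Delta$. The set $Q'[a_0+\delta]$ is nonempty exactly when $\delta\le105\varepsilon/2$. Its projection to the first axis is then $[b+\frac2{15}\delta,\ b+52\varepsilon-\frac67\delta]$, so

$$\operatorname{wd}(a_0+\delta)=52\varepsilon-\tfrac{104}{105}\,\delta .$$

The concave function $a+\operatorname{wd}(a)$ thus has slope $1/105$ on the last part of its domain. It is therefore strictly increasing on the whole domain. By Lemma 5.3,

$$A(Q',a_0+52\varepsilon)\cong A(q+\varepsilon\Delta,52\varepsilon).$$

This ring is not finitely generated, by Lemma 5.2. By Observation 5.1, neither is $R_P$. ∎

### 5.4. Proof of Theorem C(3)

Castravet, Laface, Tevelev and Ugaglia [CLTU] proved that in every characteristic there is a projective toric surface $Y$ such that the pseudoeffective cone of $\mathrm{Bl}_1Y$ is not polyhedral. Let $v_1,\dots,v_r$ be the primitive ray generators of $Y$. Let $D_i$ be the pullbacks to $\mathrm{Bl}_1Y$ of the corresponding $\mathbb Q$-Cartier divisors, and let $E$ be the exceptional curve.

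Choose $N$ so that $X(\mathbb P^2;v;N)$ is Fano, and suppose that this variety has an additive degeneration. Then $R_P$ is finitely generated for some $P$ as in (2). The degrees occurring in (3) generate a rational polyhedral cone $\Omega$. Since $R_P$ is a domain, a rational vector lies in $\Omega$ exactly when its sufficiently divisible multiples occur as degrees.

Fix a rational interior point $q$ of $Q$. For $b\in\mathbb R^r$, define $p(b)$ by $p_{i1}=\ell_i(q)-b_i$, with all other coordinates zero. The $v_i$ positively span $\mathbb R^2$. So for small $b$ we have $p(b)\ge0$ and

$$P_{p(b)}=q+\{m:\ \langle v_i,m\rangle\ge-b_i\text{ for all }i\}.$$

Hence, for small rational $(b,j)$, the class $\sum b_iD_i-jE$ has an effective multiple if and only if $(1,p(b),j)\in\Omega$.

The last condition defines a rational polyhedron containing $0$. Let $\Omega'$ be its tangent cone at $0$. By scaling, the rational points of $\Omega'$ are exactly the pairs $(b,j)$ whose class has an effective multiple. The $D_i$ and $E$ span the rational class group of $\mathrm{Bl}_1Y$. Its effective cone is therefore a linear image of $\Omega'$, and so it is polyhedral. This is a contradiction. ∎

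## 6. Sums of simplices: proof of Theorem D(1)

We use the following theorem, which Crowley and Partida [CP] applied to unimodular zonotopes.

**Theorem (Brion [B, Theorem 1]).** Let $Z$ be an integral closed subvariety of a product of projective spaces over an algebraically closed field, with all multidegrees equal to 0 or 1. Then $Z$ is normal and Cohen–Macaulay. It degenerates flatly, inside the product, to the reduced union of the Schubert varieties occurring in its class. For $\mathbf n\ge0$, the restriction of sections of $\mathcal O(\mathbf n)$ to $Z$ is surjective, and $H^i(Z,\mathcal O(\mathbf n))=0$ for $i>0$.

That union is defined by a monomial ideal. So the multigraded Hilbert function of $Z$ depends only on its multidegrees, and not on the field.

Translate $\Delta_i$ so that its vertices are $0,a_{i1},\dots,a_{id_i}$. Define

$$\varphi_i=[1:\xi_{a_{i1}}:\dots:\xi_{a_{id_i}}]:\ \mathcal G\to\mathbb P^{d_i}_{\mathbb Z[t]} .$$

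This is an orbit map for the linear action $Y_0\mapsto Y_0$, $Y_l\mapsto z^{a_{il}}Y_l+\xi_{a_{il}}Y_0$. Monotonicity of mixed volumes gives

$$|\det(a_{i_1l_1},\dots,a_{i_dl_d})|\le\mathrm{MV}(\Delta_{i_1},\dots,\Delta_{i_d})\le1 .\tag{4}$$

So some of the $a_{il}$ form a basis of $M$. It follows that $\varphi=(\varphi_i)$ is an immersion of $\mathcal G$ into $\Pi=\prod\mathbb P^{d_i}_{\mathbb Z[t]}$. Let $\mathcal X$ be the schematic closure of its image. It is $\mathcal G$-stable and contains $\mathcal G$ as an open subscheme.

For a geometric point $s$ of $\operatorname{Spec}\mathbb Z[t]$, let $Z_s$ be the closure of $\mathcal G_s$ in $\Pi_s$. Let $h_i$ be the hyperplane class of the $i$-th factor.

*Claim.* The number $h_{i_1}\cdots h_{i_d}\cdot Z_s$ equals 1 if some determinant in (4) with these indices $i_1,\dots,i_d$ is nonzero. Otherwise it equals 0.

Suppose $t(s)\ne0$. Then $\varphi_i$ differs by a linear change of coordinates from the monomial map given by the vertices of $\Delta_i$. So the number is the mixed volume [F, §5.4]. A mixed volume is positive exactly when the polytopes contain segments with independent directions. The claim follows from multilinearity of the determinant and (4).

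Suppose $t(s)=0$. Then $\varphi_i=[1:\langle a_{i1},x\rangle:\dots:\langle a_{id_i},x\rangle]$. General hyperplanes in the $d$ given classes have no common point on $Z_s\setminus\mathcal G_s$. On $\mathcal G_s=\mathbb A^d$ they give affine-linear equations with general constant terms. These have one reduced solution if their linear parts are independent, and none otherwise. Independence means that some determinant in (4) is nonzero in the field. These determinants are $0$ or $\pm1$, so the claim follows.

By Brion's theorem, all the $Z_s$ are normal and Cohen–Macaulay, and they have the same multigraded Hilbert function.

Now fix $\mathbf n\ge0$ and consider the restriction map

$$\rho_{\mathbf n}:H^0(\Pi,\mathcal O(\mathbf n))\to\mathbb Z[\mathcal G].$$

Its image lies in a finite free $\mathbb Z[t]$-module $K=(z_1\cdots z_d)^{-e}\,\mathbb Z[t][x]_{\le e'}$, whose fibres inject into the coordinate rings of the $\mathcal G_s$. As a map to $K$, its rank at $s$ is the Hilbert function of $Z_s$ at $\mathbf n$. This rank is constant and the base is reduced, so the cokernel is locally free. Hence $\operatorname{im}\rho_{\mathbf n}$ is locally free, and its formation commutes with base change.

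The multigraded coordinate ring of $\mathcal X$ is $\bigoplus_{\mathbf n}\operatorname{im}\rho_{\mathbf n}$. So $\mathcal X$ is flat, with geometric fibres $Z_s$. It is normal, being flat with normal fibres over a regular base. The monomial maps give a birational morphism $X_P\times\mathbb G_m\to\mathcal X|_{t\ne0}$. This morphism is finite because $\mathcal O(1,\dots,1)$ pulls back to the ample class of $P$. It is therefore an isomorphism. ∎

The special fibres here are the polymatroid Schubert varieties of Crowley, Simpson and Wang [CSW].

## 7. The Losev–Manin space

Take $M=\{m\in\mathbb Z^n:\sum m_i=0\}$, so that $\mathcal G=G^n/G$. For $S\subset[n]$ with $|S|\ge2$, let $\Delta_S=\operatorname{conv}\{e_i:i\in S\}$, translated into $M_{\mathbb R}$. These simplices are translates of faces of one unimodular simplex, so their mixed volumes are at most 1. For any $i\in S$, the associated map is

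$$\varphi_S=\big[z_i:(x_j-x_i)_{j\in S\setminus i}\big].$$

Let $\mathcal H$ be a family of such subsets that contains all pairs. The normal fan of $\sum_{S\in\mathcal H}\Delta_S$ is the braid fan, whose toric variety is $\overline L_n$. Section 6 gives a degeneration $\mathcal X_{\mathcal H}$ of $\overline L_n$. Its special fibre over $k$ is the closure of $k^n/k$ in $\prod_{S\in\mathcal H}\mathbb P(k\oplus k^S/k)$, where $\mathbb P$ denotes the space of lines. If $\mathcal H$ consists of the pairs alone, this is the flower space of [IKLPR].

### Proof of Theorem D(3)

Fix $r\ge3$. Let $\mathcal H\ne\mathcal H'$ each consist of all pairs together with some $r$-element sets. We may assume that there is some $S\in\mathcal H\setminus\mathcal H'$. An equivariant isomorphism of the special fibres, composed with a translation, would extend the identity of $k^n/k$.

Fix distinct nonzero scalars $\mu_i$ for $i\notin S$. For distinct scalars $\lambda_i$, $i\in S$, consider the arc

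$$x_i=\lambda_i/\tau\quad(i\in S),\qquad x_i=\mu_i/\tau^2\quad(i\notin S),\qquad\tau\to0 .$$

Its limit under $\varphi_{S'}$ is independent of $\lambda$ when $S'$ is a pair or $S'\not\subset S$. So its limit in the special fibre for $\mathcal H'$ is independent of $\lambda$. Its limit under $\varphi_S$ is $[0:\lambda]$, which varies with $\lambda$ because $|S|\ge3$. Hence there is no such isomorphism.

This gives $2^{\binom nr}$ different special fibres. For $n\ge5$, take $r=\lceil n/2\rceil$. ∎

### Proof of Theorem D(2)

Let $\mathcal Z_n$ be Zahariuc's family. We use the following facts from [Z, §§2, 6, 7.3].

- $\mathcal Z_n$ is integral and projective over $\mathbb Z[t]$.
- It is the fine moduli space of genus 0 nodal curves $C$ with smooth markings $w,x_1,\dots,x_n$ and a section $\theta$ of $\omega_C^\vee(-w)$, such that $x_i\ne w$, $\theta(x_i)\neq0$, and $\omega_C(w+2\sum x_i)$ is ample.
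- Forgetting a marking makes $\mathcal Z_n$ the universal curve over $\mathcal Z_{n-1}$.
- The open subscheme $\mathcal G=G^n/G$ corresponds to $C=\mathbb P^1$, $w=\infty$ and $\theta=(1+tx)\partial_x$.

We show that $\mathcal Z_n\cong\mathcal X_{\mathcal H}$, where $\mathcal H$ is the family of all subsets of size at least 2.

*Step 1: each $\varphi_S$ extends to $\mathcal Z_n$.* Using the forgetful maps, we may assume $S=[n]$. On the universal curve, let $\eta_i$ be the unique section of $\omega(w+x_i)$ with residue 1 at $x_i$. Put $f_i=\langle\theta,\eta_i\rangle$, which is a section of $\mathcal O(x_i)$. Both $f_i$ and $\eta_i-\eta_j$ are regular near $w$. Over $\mathcal G$, with $y=1/x$, we have

$$\eta_i=\frac{dx}{x-x_i},\qquad f_i=t+\frac{z_i}{x-x_i},$$

$$df_i|_w=z_i\,dy,\qquad(\eta_i-\eta_j)|_w=(x_j-x_i)\,dy .$$

Since $z_j=z_i+t(x_j-x_i)$, the sections in the second line span the linear system of $\varphi_{[n]}$ over $\mathbb Z[t]$. It suffices to show that they generate $w^*\omega$ at every geometric point.

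Let $C_w$ be the component containing $w$. If it contains some $x_i$, then $f_i|_{C_w}$ has exactly one pole, which is simple. So $df_i|_w\ne0$. Otherwise, ampleness gives at least two nodes on $C_w$, and each branch attached at a node carries a marking. Take $x_i$ and $x_j$ on different branches. Then $(\eta_i-\eta_j)|_{C_w}$ has exactly two poles, both simple, and so it has no zeros.

*Step 2: the resulting morphism $\mathcal Z_n\to\mathcal X_{\mathcal H}$ is finite.* We use induction on $n$, the case $n=1$ being trivial. Suppose an irreducible complete curve $\Lambda$ in a geometric fibre is contracted. By induction it maps to a point of $\mathcal Z_{n-1}$. So it is a component of a fibre of the universal curve, along which $x_n$ moves. Use the $f_i$ and $\eta_i$ of this universal curve.

If $\Lambda$ contains a marking $x_i$, then $\varphi_{\{i,n\}}=[f_i-t:1]$ is nonconstant on $\Lambda$.

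Otherwise, ampleness gives markings $x_i,x_j$ such that $w,x_i,x_j$ project to three distinct points of $\Lambda$. Up to a linear change of coordinates,

$$\varphi_{\{i,j,n\}}=[z_i:x_n-x_i:x_n-x_j]=[f_i-t:1:\eta_i/\eta_j].$$

On $\Lambda$, the form $\eta_i$ has its poles at the projections of $w$ and $x_i$, and similarly for $\eta_j$. So the last expression is regular at the generic point of $\Lambda$ and is nonconstant on $\Lambda$. Both cases contradict the choice of $\Lambda$.

The morphism is thus finite and birational with normal target. It is an isomorphism, and it extends the identity of $\mathcal G$. ∎

### All degenerations of $\overline L_3$

Theorems B and D show that **$\overline L_3$ has exactly three additive degenerations over $k$.** They are the flower degeneration, Zahariuc's degeneration, and the image of the latter under inversion of $\mathcal G$.

Indeed, in an ample hexagon the three differences of opposite edge lengths, suitably oriented, are equal. So the hexagon is a translate of

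$$\sum_{i<j}c_{ij}\Delta_{\{i,j\}}+c\,(\pm\Delta_{[3]}),\qquad c_{ij}>0,\quad c\ge0 .$$

This class is ample on the flower degeneration if $c=0$. If $c>0$, it is ample on one of the other two, according to the sign. By Theorem B(2) there are no further degenerations.

The flower degeneration is invariant under inversion, and it differs from Zahariuc's by the arc argument above with $r=3$. If the other two were isomorphic, their common ample cone would by convexity contain a class with $c=0$. Theorem B(2) would then identify them with the flower degeneration, which is impossible.

## References

[AHKSW] K. Altmann, C. Haase, A. Küronya, K. Schaller, L. Walter, *On the finite generation of valuation semigroups on toric surfaces*, Épijournal Géom. Algébrique 8 (2024).

[Al] *Graded Ehrhart theory for type A alcoved polytopes*, arXiv:2611.35674.

[B] M. Brion, *Multiplicity-free subvarieties of flag varieties*, Contemp. Math. 331 (2003), 13–23.

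[C] I. Cavey, *Graded Ehrhart theory and toric geometry*, arXiv:2508.19176.

[CLTU] A.-M. Castravet, A. Laface, J. Tevelev, L. Ugaglia, *Blown-up toric surfaces with non-polyhedral effective cone*, J. Reine Angew. Math. 800 (2023); arXiv:2009.14298.

[CP] C. Crowley, E. Partida, *Graded Ehrhart theory of unimodular zonotopes*, arXiv:2603.07873.

[CSW] C. Crowley, C. Simpson, B. Wang, *Polymatroid Schubert varieties*, preprint, 2024.

[F] W. Fulton, *Introduction to Toric Varieties*, Princeton University Press, 1993.

[GK] J. L. González, K. Karu, *Some non-finitely generated Cox rings*, Compos. Math. 152 (2016), 984–996.

[IKLPR] A. Ilin, J. Kamnitzer, Y. Li, P. Przytycki, L. Rybnikov, *The moduli space of cactus flower curves and the virtual cactus group*, arXiv:2308.06880.

[K] P. Kleinschmidt, *A classification of toric varieties with few generators*, Aequationes Math. 35 (1988), 254–266.

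[L] R. Lazarsfeld, *Positivity in Algebraic Geometry I*, Springer, 2004.

[RR] V. Reiner, B. Rhoades, *Harmonics and graded Ehrhart theory*, arXiv:2407.06511.

[Z] A. Zahariuc, *Marked nodal curves with vector fields*, arXiv:2111.13743.
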